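\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\eps{\varepsilon}
\def\oeps{\Omega^\eps}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\C{\mathcal C}
\def\T{\mathcal T}
\def\D{\mathcal D}
\def\R{\mathbb R}
\def\div{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1 step}.}

\title[The strange source term of a singular problem]{Homogenization of a singular semilinear elliptic problem with varying weights in varying domains:\\ the strange source term and its Stieltjes representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{homogenization, perforated domains, strange term, singularity at $u=0$, Stieltjes functions, closure problem}

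\begin{document}

\begin{abstract}
We study the limits of the singular problems
\[
\begin{cases}
u^\eps\ge0&\text{in }\oeps,\\
-\div A^\eps(x)Du^\eps=f^\eps(x)(u^\eps)^{-\gamma}+g(x)&\text{in }\oeps,\\
u^\eps=0&\text{on }\partial\oeps.
\end{cases}
\]
The exponent $\gamma>0$ and the open sets $\oeps\subset\Omega$ are arbitrary. The matrices $A^\eps$ are uniformly bounded and coercive, and the weights $f^\eps\ge0$ are only bounded in $L^1(\Omega)$.

For a fixed weight and small holes, Giachetti, Mart\'inez-Aparicio and Murat proved that a strange term $\mu u$ appears while the singular source is unchanged. We prove that in general the source changes too, and that it always becomes
\[
\Big(\int_{[0,+\infty[}\frac{u}{u^{1+\gamma}+t}\,d\rho_x(t)\Big)\,\nu
\]
for some nonnegative measures $\nu$ and $\rho_x$ which do not depend on $g$. This is a representation of Bergman--Milton type for a nonlinear problem.

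For the Laplace operator in a fixed domain of $\R^N$, $N\ge3$, we determine exactly which sources can be obtained, and exactly when the source is unchanged. Every weaker power singularity can be obtained. For $\gamma=1$ the simplest microstructure produces Wigner's semicircle law.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the behaviour, as $\eps\to0$, of the solutions to
\begin{equation}\label{P}
\begin{cases}
u^\eps\ge0&\text{in }\oeps,\\
-\div A^\eps(x)Du^\eps=\dfrac{f^\eps(x)}{(u^\eps)^\gamma}+g(x)&\text{in }\oeps,\\
u^\eps=0&\text{on }\partial\oeps.
\end{cases}
\end{equation}
Here $\gamma>0$ is arbitrary and $g$ is nonnegative and bounded. Three data vary together: the open subsets $\oeps$ of a bounded open set $\Omega\subset\R^N$, the matrices $A^\eps$, and the weights $f^\eps\ge0$, which are only assumed to be bounded in $L^1(\Omega)$. In general $u^\eps$ does not belong to $H^1_0(\oeps)$, see \cite{LM}.

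When $f^\eps=0$ the possible limits are known. The holes produce the strange term $\mu u$ of Cioranescu and Murat \cite{CM}, and no other zeroth order term can appear (Dal Maso and Mosco \cite{DMo}, Dal Maso and Murat \cite{DMu}). Giachetti, Mart\'inez-Aparicio and Murat asked whether a singular source is altered as well. They proved in \cite{GMM1} for mild singularities, and in \cite{GMM} for strong ones, that it is not, when the matrix and the source are fixed and the holes are those of \cite{CM}. Their stability theorem in \cite{GMM2} lets the source vary, but requires pointwise convergence under a fixed integrable bound. These results leave open the singular counterpart of the question answered in \cite{DMo}: which equations can be reached from \eqref{P}?

Our main result, Theorem~\ref{hom}, states that along a subsequence, and for every $g$, the solutions converge to the solution of
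\begin{equation}\label{P0}
\begin{cases}
u^0\ge0&\text{in }\Omega,\\
-\div A^0(x)Du^0+\mu^0u^0=K(x,u^0)\,\nu+g&\text{in }\Omega,\\
u^0=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The pair $(A^0,\mu^0)$ is the one of the linear theory, $\nu$ is a measure, and
\begin{equation}\label{St}
K(x,s)=\int_{[0,+\infty[}\frac{s}{s^{1+\gamma}+t}\,d\rho_x(t),\qquad \rho_x\ge0 .
\end{equation}
The unchanged source of \cite{GMM} corresponds to $\rho_x=\delta_0$. In general the interaction of the weights with themselves, with the holes and with the coefficients is recorded in $\rho_x$. However wild the data are, $K(x,\cdot)$ is holomorphic in the sector $|\arg s|<\pi/(1+\gamma)$, and this angle is optimal.

Our second result, Theorem~\ref{clo}, solves the closure problem for the Laplace operator in a fixed domain when $N\ge3$. The attainable sources are exactly those whose values lie in a cone $\C$ defined by a cell problem in $\R^N$. The theorem also gives a formula for $K$, and a necessary and sufficient condition for the source to be unchanged. For instance, for $\gamma=1$, weights concentrated on small spheres of critical size turn $1/u$ into
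\begin{equation}\label{semi}
\frac{\sqrt{u^2+4}-u}{2}=\int_{-2}^2\frac{u}{u^2+\xi^2}\,\frac{\sqrt{4-\xi^2}}{2\pi}\,d\xi .
\end{equation}

The proof of Theorem~\ref{hom} has three ingredients. First, the solution of a regularized problem is computed by an iteration which preserves complex sectors, so that the source is a Stieltjes function of the amplitude of the data. Second, the ordering of two sources on the set where the solutions are ordered survives in the limit. Third, a large absorption term fixes the macroscopic value of a solution without affecting its microstructure, which turns the first property into a property of $K$. No corrector is used.

Let us describe the closest earlier work. For varying matrices in a fixed domain, see Boccardo and Casado-D\'iaz \cite{BC} and Hara \cite{H}, who allows strongly converging weights when $\gamma\le1$. In both papers the source keeps its form. Boccardo and Orsina \cite{BO} found that weights concentrating on a set of zero capacity disappear. That critical scales can change a nonlinearity is known for periodic particles with a nonlinear Robin condition. There, since the work of Kaizu and of Goncharenko, one meets implicit equations like the one of Example~\ref{ex1}, see \cite{DGPS} and \cite{DGSZ}. General monotone limit terms also appear for varying obstacles \cite{AP}. We know of no earlier compactness theorem for \eqref{P}, and of no formula like \eqref{St} in these works.

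Stieltjes representations of effective coefficients of linear composites go back to Bergman and Milton, see \cite{Mi}. For $\gamma=1$ our cell problem is a quadratic vector equation of random matrix theory, whose solution is known to be a Stieltjes transform \cite{AEK}. The scalar equation of Example~\ref{ex1} is that of the Fuss--Catalan generating functions \cite{LP}. Theorem~\ref{clo} is in the spirit of the local characteristics of \cite{MK} and of the local character of $G$-closure \cite{R}.

Two limitations should be stated. Only power singularities are considered. With holes or varying matrices we prove the necessary form \eqref{St}, but we do not describe the exact set of limits.

The paper is organized as follows. Section~\ref{s2} gives the assumptions and recalls the linear theory. Section~\ref{s3} defines solutions, and Section~\ref{s4} states the results. Section~\ref{s5} proves holomorphic dependence, and Section~\ref{s6} contains the compactness and comparison lemmas. The two theorems are proved in Sections~\ref{s7} and~\ref{s8}. Section~\ref{s9} gives examples.

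\section{Assumptions and notation}\label{s2}

\subsection{Notation}
We set $T_k(s)=\max\{-k,\min\{s,k\}\}$. Capacity is that of $H^1_0(\Omega)$, ``q.e.'' means outside a set of zero capacity, and Sobolev functions are taken quasi-continuous. A nonnegative Borel measure is \emph{diffuse} if it vanishes on sets of zero capacity. Functions are identified with the measures of which they are the densities. We use three standard facts, see \cite[Chapter 2]{FOT}.
\begin{itemize}
\item[(P1)] An inequality which holds a.e.\ between quasi-continuous functions on a quasi-open set holds q.e.\ on that set.
\item[(P2)] A monotone sequence which is bounded in $H^1_0(\Omega)$ converges q.e.\ to its weak limit (apply Mazur's lemma).
\item[(P3)] A $\sigma$-finite diffuse measure is the increasing limit of restrictions which are finite and belong to $H^{-1}(\Omega)$. Such measures act on $H^1_0(\Omega)$ by integration. Every Borel set of positive capacity carries a nonzero one.
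\end{itemize}

\subsection{The data}
We fix $\gamma>0$, $0<\alpha\le\beta$ and a bounded open set $\Omega\subset\R^N$, $N\ge2$. Let $M(\alpha,\beta)$ be the set of measurable matrices, not necessarily symmetric, with $A\ge\alpha I$ and $A^{-1}\ge\beta^{-1}I$ a.e. The parameter $\eps$ runs through a sequence which tends to zero, and we assume that
\begin{equation}\label{hyp}
\oeps\subset\Omega\text{ is open},\quad A^\eps\in M(\alpha,\beta),\quad f^\eps\ge0,\quad \|f^\eps\|_{L^1(\oeps)}\le M .
\end{equation}
Functions on $\oeps$ are extended by zero. The function $g$ always belongs to $L^\infty_+(\Omega)$, the set of nonnegative bounded functions.

\subsection{The linear problem}
A \emph{pair} $(A,\mu)$ consists of $A\in M(\alpha,\beta)$ and of a diffuse measure $\mu$, possibly infinite. We set
\[
V=H^1_0(\Omega)\cap L^2(\Omega;d\mu),\qquad a(u,v)=\int_\Omega ADuDv+\int_\Omega uv\,d\mu .
\]
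For $k\ge0$ and $\ell\in H^{-1}(\Omega)$, define $R_k\ell$ and $R_k^*\ell$ in $V$ by
\[
a(R_k\ell,v)+k\int_\Omega vR_k\ell=\langle\ell,v\rangle=a(v,R^*_k\ell)+k\int_\Omega vR^*_k\ell\qquad\forall v\in V,
\]
and set $\G=R_0$, $\G^*=R_0^*$, $w=\G1$, $w^*=\G^*1$.

The following properties are classical, see \cite{DMu} and \cite[Chapter I]{MR}, and hold for the adjoints too. The operators $R_k$ preserve order, $kR_k1\le1$, $w\le C(\alpha,\Omega)$ and $R_k\ell=\G(\ell-kR_k\ell)$. Moreover $kR_kv\to v$ in $V$ as $k\to+\infty$ for every $v\in V$.

Since $|kR_kv|\le k\|v\|_\infty w$, every element of $V$ vanishes q.e.\ on $\{w=0\}$, and likewise on $\{w^*=0\}$. Hence $E=\{w>0\}=\{w^*>0\}$ up to zero capacity. Our test functions are the elements of
\[
\T=\{v\in V:\ |v|\le Cw^*\text{ for some }C\}.
\]
This space contains $R_k^*\psi$ for $\psi\in L^\infty(\Omega)$, and $\phi w^*$ for $\phi\in\D(\Omega)$. Since $kR^*_kw^*\le w^*$, every $v\in\T$ satisfies
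\begin{equation}\label{app}
|kR_k^*v|\le Cw^*,\qquad kR_k^*v\to v\ \text{ in $V$, and q.e.\ for a subsequence}.
\end{equation}

Let $\mu^\eps(B)=0$ if $B\setminus\oeps$ has zero capacity, and $\mu^\eps(B)=+\infty$ otherwise. For the pair $(A^\eps,\mu^\eps)$ one has $V^\eps=H^1_0(\oeps)$ and $E^\eps=\oeps$. The theorem of Dal Maso and Murat \cite{DMu} asserts that there are a subsequence and a pair $(A^0,\mu^0)$, where $A^0$ is the $H$-limit of $A^\eps$, such that
\begin{equation}\label{DM}
\G^\eps\ell\rightharpoonup\G^0\ell\quad\text{in }H^1_0(\Omega)\qquad\forall\ell\in H^{-1}(\Omega).
\end{equation}
By transposition, Rellich's theorem and the resolvent identity, $\psi^\eps\rightharpoonup\psi$ in $L^2(\Omega)$ then implies, for every $k\ge0$,
\begin{equation}\label{res}
R_k^\eps\psi^\eps\to R_k^0\psi,\qquad R_k^{\eps*}\psi^\eps\to R_k^{0*}\psi\qquad\text{in }L^2(\Omega).
\end{equation}

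\section{Definition of a solution to the singular semilinear problem}\label{s3}

In this Section a pair $(A,\mu)$ is fixed. The material is classical potential theory, and we include the proofs in the form that we need.

\subsection{Potentials}
A measure $\sigma$ is \emph{admissible} if it is diffuse, carried by $E$, and satisfies $\int w^*d\sigma<+\infty$. We then define $\G\sigma=\sup_j\G\sigma_j$ q.e., where $\sigma_j\uparrow\sigma$ are finite measures of $H^{-1}(\Omega)$.

If $\tau_i\uparrow\tau$ are such measures, with $\tau$ one as well, the energy of $\G(\tau-\tau_i)$ is at most $\int\G\tau\,d(\tau-\tau_i)$, which tends to zero. Applying this to $\sigma_j\wedge\sigma_i'\uparrow\sigma_j$ shows that $\G\sigma$ does not depend on the sequence. Thus $\G$ is additive and commutes q.e.\ with increasing limits, so that Fatou's lemma and dominated convergence hold for it. Moreover
\begin{equation}\label{dual}
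\int_\Omega\psi\,\G\sigma=\int_\Omega\G^*\psi\,d\sigma\quad\forall\psi\in L^\infty(\Omega),\qquad \|\G\sigma\|_{L^1(\Omega)}=\int_\Omega w^*d\sigma .
\end{equation}

\begin{lemma}\label{pot}
Let $\sigma$ and $\tau$ be admissible and let $c\ge0$.
\begin{itemize}
\item[i)] If $\G\sigma\le\G\tau+c$ holds $\sigma$-a.e., it holds q.e.
\item[ii)] $\G\sigma$ is finite q.e.\ and quasi-continuous on $E$.
\item[iii)] With $D=\{\G\sigma>\G\tau+c\}$, one has $(\G\sigma-\G\tau-c)^+\le\G(\chi_D(\sigma-\tau)^+)$.
\item[iv)] If $\int R_k^*\psi\,d\sigma\le\int R_k^*\psi\,d\tau$ for all $k>0$ and $\psi\in L^\infty_+(\Omega)$, then $\sigma\le\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
i) The function $v_i=(\G\sigma_j-\G\tau_i-c)^+\in V$ satisfies $a(v_i,v_i)\le\int v_i\,d\sigma_j$. The right-hand side tends to zero as $i\to+\infty$ by dominated convergence. Hence $\G\sigma_j\le\G\tau+c$ q.e.\ for every $j$.

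ii) If a finite measure $\tau\in H^{-1}(\Omega)$ is carried by $\{\G\sigma=+\infty\}$, then i) gives $\G\tau\le\eta\,\G\sigma$ for every $\eta>0$. So $\tau=0$ by \eqref{dual}, and (P3) shows that $\G\sigma$ is finite q.e. Testing the equation of $y=\G\sigma_j$ with $(w^*)^2(k-y)^+$ gives $\|w^*DT_k(y)\|_{L^2}\le Ck\|w^*\|_V$. By (P2), $w^*T_k(\G\sigma)$ is quasi-continuous for every $k$.

iii) Outside $D$ one has $\G(\chi_{\Omega\setminus D}(\sigma-\tau)^+)\le\G(\sigma-\tau)^-+c$. By i) this holds q.e., and the claim follows.

iv) By \eqref{app} the inequality extends to the test functions $\phi w^*$ with $\phi\in\D(\Omega)$, $\phi\ge0$.
\end{proof}

A consequence of i) is that, for every $\delta\ge0$,
\begin{equation}\label{low}
y\ge\G\sigma\quad\Longrightarrow\quad\G(\chi_{\{y\le\delta\}}\sigma)\le\delta .
\end{equation}
In particular $\sigma$ does not charge $\{y=0\}$.

\subsection{Definition, existence and uniqueness}
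A \emph{source} $(K,\nu)$ consists of a finite diffuse measure $\nu$ carried by $E$ and of a function $K:\Omega\times\,]0,+\infty[\,\to[0,+\infty[$ which is Borel in $x$, and continuous and nonincreasing in $s$. We set $K(x,0)=\lim_{s\to0}K(x,s)\in[0,+\infty]$.

\begin{definition}\label{sol}
A function $u\ge0$, defined q.e., is a solution to
\begin{equation}\label{gen}
-\div ADu+\mu u=K(x,u)\,\nu+g\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
if the measure $\sigma=K(x,u)\nu$ is admissible and $u=\G g+\G\sigma$ q.e.
\end{definition}

In view of \eqref{dual}, these are solutions by transposition. Problem \eqref{P} is the case of the pair $(A^\eps,\mu^\eps)$ with $K=s^{-\gamma}$ and $\nu=f^\eps dx$.

\begin{proposition}\label{ex}
Problem \eqref{gen} has at most one solution $u$, and this solution is nondecreasing in $g$. If $y=\G g'+\G\tau$ with $g'\in L^\infty_+(\Omega)$, and if $\tau$ and $K(x,y)\nu$ are admissible, then
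\begin{equation}\label{contr}
|u-y|\le\G|g-g'|+\G\,|\tau-K(x,y)\nu| .
\end{equation}
A solution exists if $\int K(x,s)\,d\nu<+\infty$ for every $s>0$.
\end{proposition}

\begin{proof}
One has $K(x,u)\le K(x,y)$ on $\{u>y\}$, and the reverse inequality on $\{u<y\}$. So Lemma~\ref{pot} iii) gives \eqref{contr}, uniqueness and monotonicity.

For existence, let $\chi_{D_j}\nu\uparrow\nu$ be as in (P3), and let $K_j=\chi_{D_j}\min\{j,K(x,s^+)\}$. The theory of monotone operators gives $u_j\in V$ with $u_j=\G g+\G\sigma_j$, where $\sigma_j=K_j(x,u_j)\nu$. By Lemma~\ref{pot} iii) the sequence $u_j$ is nondecreasing, and by \eqref{low}
\[
u_j\le\G g+\delta+\G(\chi_{\{u_j>\delta\}}\sigma_j),\qquad \chi_{\{u_j>\delta\}}\sigma_j\le K(x,\delta)\nu .
\]
Hence $u=\sup u_j$ is integrable and finite q.e., and $K_j(x,u_j)\to K(x,u)$ $\nu$-a.e. Fatou's lemma shows that $\sigma=K(x,u)\nu$ is admissible and that $u\ge\G g+\G\sigma$. Dominated convergence gives $u\le\G g+\delta+\G\sigma$ for every $\delta>0$.
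\end{proof}

\begin{remark}
When $f^\eps$ has the integrability required in \cite{GMM} and \cite{GMM2}, our solution to \eqref{P} is the one defined there. Indeed, by the stability and uniqueness theorems of \cite{GMM2}, that solution is also the limit of the functions $u_j$.
\end{remark}

\section{Statement of the homogenization results}\label{s4}

\subsection{The class $\K$}
For $|\theta|<\pi$, let $\Sigma(\theta)$ be the closed convex sector of $\mathbb C$ which lies between the rays of arguments $0$ and $\theta$. Let
\[
S=\{s\in\mathbb C\setminus\{0\}:\ |\arg s|<\pi/(1+\gamma)\}.
\]

\begin{definition}
$\K$ is the set of the functions on $]0,+\infty[$ which have a holomorphic extension $K$ to $S$ such that $K(s)\in\Sigma(-\gamma\arg s)$ for every $s\in S$.
\end{definition}

\begin{lemma}\label{K}
The set $\K$ is a convex cone which is invariant under dilations of $s$.
\begin{itemize}
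\item[i)] If $K\in\K\setminus\{0\}$, then on $]0,+\infty[$ the function $K$ is positive and nonincreasing, and $s^\gamma K(s)$ is nondecreasing.
\item[ii)] A sequence in $\K$ which is bounded at one point of $]0,+\infty[$ has a subsequence which converges locally uniformly to an element of $\K$.
\item[iii)] For every $K\in\K$ there is a unique measure $\rho\ge0$ on $[0,+\infty[$ such that $K(s)=\int s\,(s^{1+\gamma}+t)^{-1}d\rho(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
The first sentence is clear. The elements of $\K$ omit the negative real axis. This gives ii) by Montel's theorem. It also shows, by the open mapping theorem, that $K\not\equiv0$ has no zero. The Cauchy--Riemann equations for $\log K$ then give $-\gamma\le sK'/K\le0$ on $]0,+\infty[$.

The function $h$ defined by $h(s^{1+\gamma})=K(s)/s$ is holomorphic on $\mathbb C\,\setminus\,]-\infty,0]$. It is nonnegative on $]0,+\infty[$, and $\operatorname{Im}h\le0$ in the upper half-plane. Such a function is a Stieltjes function, that is $h(z)=b+\int(z+t)^{-1}d\rho(t)$ with unique $b\ge0$ and $\rho\ge0$, see \cite[Chapters 2 and 7]{SSV}. Finally $b=0$, because $K$ is nonincreasing.
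\end{proof}

\subsection{The general homogenized problem}

\begin{theorem}[{\bf Homogenization}]\label{hom}
Assume \eqref{hyp} and, as is true for a subsequence, \eqref{DM}. Then there are a further subsequence and a source $(K,\nu)$ for the pair $(A^0,\mu^0)$ with
\[
K(x,\cdot)\in\K\setminus\{0\}\qquad\text{for $\nu$-a.e.\ }x,
\]
so that $K$ has the form \eqref{St}, such that the following holds. For every $g\in L^\infty_+(\Omega)$, problem \eqref{P0} has a unique solution $u^0$ in the sense of Definition~\ref{sol}, and the solutions $u^\eps$ to \eqref{P} satisfy
\begin{gather}
u^\eps\to u^0\quad\text{in }L^1(\Omega)\text{ strongly},\label{c1}\\
T_k((u^\eps-\delta)^+)\rightharpoonup T_k((u^0-\delta)^+)\quad\text{in }H^1_0(\Omega)\text{ weakly},\quad\forall k,\delta>0.\label{c2}
\end{gather}
\end{theorem}

The subsequence and the source do not depend on $g$. Only the product $K\nu$ matters, and $\nu=0$ is allowed.

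\subsection{The exact set of limits}
Let $N\ge3$, and let $\Phi(x)=c_N|x|^{2-N}$ be the fundamental solution of $-\Delta$. For $f\in L^1(\R^N)$ nonnegative with compact support, and for $s>0$, consider the cell problem and its flux
\begin{equation}\label{cell}
U_s=s+\Phi*(fU_s^{-\gamma}),\qquad K_f(s)=\int_{\R^N}fU_s^{-\gamma}.
\end{equation}
We denote by $\C$ the closure of the set of the functions $K_f$ for pointwise convergence on $]0,+\infty[$. We will see that \eqref{cell} has a unique solution, and that $\C$ is a convex cone contained in $\K$.

\begin{theorem}[{\bf Closure}]\label{clo}
Let $N\ge3$, $A^\eps=I$ and $\oeps=\Omega$.
\begin{itemize}
\item[i)] Let $(K,\nu)$ be given by Theorem~\ref{hom}, and assume, extracting a subsequence, that $f^\eps\rightharpoonup m$ weakly-star as measures in $\Omega$. Then $\nu\ll m$. Set $\hat K=K\,d\nu/dm$, so that $K\nu=\hat Km$. For $m$-a.e.\ $x$ outside a set of zero capacity, and for every $s>0$,
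\begin{equation}\label{form}
\lim_{r\to0}\ \limsup_{\eps\to0}\left|\frac{K_{f^\eps\chi_B}(s)}{m(B)}-\hat K(x,s)\right|=0,
\end{equation}
where $B=B_r(x)$ and $r$ is such that $m(\partial B)=0$. In particular $\hat K(x,\cdot)\in\C$ and $\hat K(x,s)\le s^{-\gamma}$.
\item[ii)] At such a point $x$, the source is unchanged, i.e.\ $\hat K(x,s)\equiv s^{-\gamma}$, if and only if
\[
\lim_{r\to0}\ \limsup_{\eps\to0}\frac1{m(B)}\int_Bf^\eps\min\{1,\Phi*(f^\eps\chi_B)\}=0 .
\]
\item[iii)] Conversely, let $(K,\nu)$ be any source with $K(x,\cdot)\in\C$ and $K(x,s)\le s^{-\gamma}$ for $\nu$-a.e.\ $x$. Then there are weights $f^\eps\ge0$, bounded in $L^1(\Omega)$, such that for every $g\in L^\infty_+(\Omega)$ the solutions to \eqref{P} converge in $L^1(\Omega)$ to the solution of $-\Delta u=K(x,u)\nu+g$ in $\Omega$, $u=0$ on $\partial\Omega$.
\end{itemize}
\end{theorem}

\section{Holomorphic dependence on the amplitude of the data}\label{s5}

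\begin{proposition}\label{key}
Let $(A,\mu)$ be a pair. Let $f\in L^1(\Omega)$ be nonnegative and zero outside $E$, and let $b\in L^\infty(\Omega)$ with $\inf b>0$. For $s>0$, let $y_s$ be the solution to $y_s=\G(sb+fy_s^{-\gamma})$. Then, for every $v\in\T$ with $v\ge0$, the function
\[
s\mapsto\int_\Omega v\,f\,y_s^{-\gamma}
\]
belongs to $\K$.
\end{proposition}

\begin{proof}
We use repeatedly that $\K$ is closed under pointwise limits, by Lemma~\ref{K} ii).

\step{First} We reduce to the case where $f\le Cw^\gamma$. Fix $s$ and write $y=y_s$, $\sigma=fy^{-\gamma}$. Let $\bar y_j$ be the solution for the weight $f_j=\min\{f,jw^\gamma\}$, and let $\sigma_j=f_j\bar y_j^{-\gamma}$. Lemma~\ref{pot} iii) gives $\bar y_j\le y$. Thus $\sigma_j\ge f_jy^{-\gamma}$ and, by \eqref{dual}, $\int w^*\sigma_j\le\int w^*\sigma$. Therefore
\[
\int_\Omega w^*|\sigma-\sigma_j|\le2\int_\Omega w^*(\sigma-\sigma_j)^+\le2\int_\Omega w^*(f-f_j)y^{-\gamma}\to0 .
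\]
From now on we assume that $f\le Cw^\gamma$.

\step{Second} We regularize the operator. For $n\ge1$ let $P=nR_n$, which is a positive operator on $L^\infty(\Omega)$. The resolvent identity gives $(I-P)(\G+\frac1n)=\frac1nI$, and $I-P$ is injective. Hence the equation
\begin{equation}\label{yos}
y=\big(\G+\tfrac1n\big)(sb+fy^{-\gamma})
\end{equation}
is equivalent to $y=Py+\frac1n(sb+fy^{-\gamma})$. Multiplying by $y^\gamma$, we write it as
\begin{equation}\label{it}
y=\Lambda(y):=\Big(y^\gamma\big(Py+\tfrac{s}{n}b\big)+\tfrac1nf\Big)^{1/(1+\gamma)} .
\end{equation}

For real $s>0$ the map $\Lambda$ preserves order. Let $y_0=s(\G+\frac1n)b\ge sb/n$ and $\bar y=(\G+\frac1n)(sb+fy_0^{-\gamma})$. These functions are bounded and satisfy $y_0\le\bar y$, $y_0\le\Lambda(y_0)$ and $\Lambda(\bar y)\le\bar y$. So the iterates $y_{i+1}=\Lambda(y_i)$ increase to a solution $y^{(n)}$ of \eqref{yos}.

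Since $y^{(n)}\ge s(\inf b)w$, the functions $f(y^{(n)})^{-\gamma}$ are bounded uniformly in $n$. By \eqref{yos} and Rellich's theorem, every subsequence of $y^{(n)}$ has a further subsequence which converges a.e. The limit solves the equation of $y_s$, and thus equals $y_s$. Consequently, for every $s>0$,
\begin{equation}\label{ll}
\int_\Omega vfy_s^{-\gamma}=\lim_{n\to+\infty}\ \lim_{i\to+\infty}\int_\Omega vfy_i^{-\gamma}.
\end{equation}

\step{Third} We fix $n$ and perform the same iteration for $s\in S$, with principal powers. We claim that $s\mapsto y_i$ is holomorphic from $S$ into $L^\infty(\Omega;\mathbb C)$, that $y_i$ takes its values in $\Sigma(\arg s)$, and that $|y_i|$ is bounded away from zero, locally uniformly in $s$.

This is clear for $i=0$. Assume it for $i$, and let $\theta=\arg s$. We use that
\[
\zeta+\zeta'\in\Sigma(\vartheta),\quad|\zeta+\zeta'|\ge\cos(\vartheta/2)\,(|\zeta|+|\zeta'|)\qquad\forall\zeta,\zeta'\in\Sigma(\vartheta),\ |\vartheta|<\pi .
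\]
The operator $P$ is real and positive, and $\Sigma(\theta)$ is defined by real linear inequalities. So $Py_i$ takes its values in $\Sigma(\theta)$. The same holds for $Py_i+sb/n$, which is moreover bounded away from zero.

Multiplying by $y_i^\gamma$ gives a function with values in $\Sigma((1+\gamma)\theta)$. This sector is convex precisely because $s\in S$, and it contains $f/n$. The function under the root in \eqref{it} therefore takes its values in $\Sigma((1+\gamma)\theta)$ and is bounded away from zero. Its root is holomorphic in $s$ and takes its values in $\Sigma(\theta)$. This proves the claim.

It follows that $y_i^{-\gamma}$ takes its values in the convex sector $\Sigma(-\gamma\arg s)$. So $s\mapsto\int vfy_i^{-\gamma}$ belongs to $\K$, and \eqref{ll} completes the proof.
\end{proof}

\section{A priori estimates and comparison of the limits}\label{s6}

In this Section and in the next one we assume \eqref{hyp} and \eqref{DM}. The symbols $a$, $V$, $\G$, $R_k$, $w$, $w^*$, $E$, $\T$ without superscript refer to the pair $(A^0,\mu^0)$.

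For admissible measures we write $\sigma^\eps\leadsto\sigma$ if $\G^\eps\sigma^\eps\to\G\sigma$ in $L^1(\Omega)$. By \eqref{dual} one has $\int R_k^{\eps*}\psi\,d\sigma^\eps=\int(\psi-kR_k^{\eps*}\psi)\,\G^\eps\sigma^\eps$. So $\sigma^\eps\leadsto\sigma$ and \eqref{res} imply
\begin{equation}\label{tst}
\int_\Omega R_k^{\eps*}\psi\,d\sigma^\eps\to\int_\Omega R_k^*\psi\,d\sigma\qquad\forall k\ge0,\ \forall\psi\in L^\infty(\Omega).
\end{equation}
By Lemma~\ref{pot} iv), such limits are unique and preserve order.

\subsection{Sequences of bounded energy}

\begin{lemma}\label{en}
Let $z^\eps\in V^\eps$ satisfy $a^\eps(z^\eps,z^\eps)\le C$ and $z^\eps\to z$ in $L^2(\Omega)$.
\begin{itemize}
\item[i)] One has $z\in V$, and $a^\eps(z^\eps,R_k^{\eps*}\psi)\to a(z,R_k^*\psi)$ for $k\ge0$ and $\psi\in L^\infty(\Omega)$.
\item[ii)] If $a^\eps(z^\eps,v)\ge0$ for all nonnegative $v\in V^\eps$, then $z=\G\sigma$ for an admissible measure $\sigma$.
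\end{itemize}
\end{lemma}

\begin{proof}
i) The function $z_k^\eps=kR_k^\eps z^\eps$ satisfies
\[
a^\eps(z_k^\eps,z_k^\eps)+k\|z^\eps-z^\eps_k\|_{L^2}^2=a^\eps(z_k^\eps,z^\eps).
\]
So both terms on the left are bounded uniformly in $k$ and $\eps$. The first one equals $k\int(z^\eps-z_k^\eps)z_k^\eps$, which by \eqref{res} tends to $a(z_k,z_k)$, where $z_k=kR_kz$. Thus $z_k$ is bounded in $V$ and tends to $z$ in $L^2(\Omega)$, and $z\in V$. The convergence follows from $a^\eps(z^\eps,R_k^{\eps*}\psi)=\int z^\eps(\psi-kR_k^{\eps*}\psi)$.

ii) By i) and \eqref{app}, the form $\ell=a(z,\cdot)$ is nonnegative on the nonnegative elements of $\T$. So $\ell(\phi w^*)=\int\phi\,d\tau$ for all $\phi\in\D(\Omega)$, where $\tau$ is a nonnegative measure of mass at most $\ell(w^*)$.

If $\phi_i$ is uniformly bounded and tends to $\phi$ in $H^1_0(\Omega)$ and q.e., then $\phi_iw^*\to\phi w^*$ in $V$. This shows first that $\tau$ is diffuse, and then that the formula holds for all $\phi\in H^1_0(\Omega)\cap L^\infty(\Omega)$.

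For $v\in\T$, take $\phi=v/(w^*+\eta)$. As $\eta\to0$, the gradient of $v-\phi w^*=\eta v/(w^*+\eta)$ is dominated by $|Dv|+C|Dw^*|$ and tends to zero a.e., so $\phi w^*\to v$ in $V$. Hence $\ell(v)=\int v\,d\sigma$ with $\sigma=\chi_E\tau/w^*$, which is admissible. Taking $v=\G^*\psi$ and using \eqref{dual} gives $z=\G\sigma$.
\end{proof}

\subsection{Compactness of the singular terms}
Let $k\ge0$, and let $c^\eps$ be measurable with $0\le c^\eps\le1$. We denote with a hat the objects attached to the pair $(A^\eps,\mu^\eps+kc^\eps dx)$. For bounded functions $\tau$, and then for admissible measures by monotone convergence,
\begin{equation}\label{abs}
\G^\eps\tau-\hat\G^\eps\tau=\G^\eps(kc^\eps\hat\G^\eps\tau)=\hat\G^\eps(kc^\eps\G^\eps\tau).
\end{equation}
The same identity for the adjoints gives $\hat w^{\eps*}\le w^{\eps*}\le(1+k\|w^{\eps*}\|_\infty)\hat w^{\eps*}$. So the two pairs have the same admissible measures and the same test functions.

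\begin{lemma}\label{cpt}
Let $k$ be fixed and $g^\eps\in L^\infty_+(\Omega)$. Let $y^\eps=\hat\G^\eps(g^\eps+\sigma^\eps)$ with $\sigma^\eps=f^\eps(y^\eps)^{-\gamma}$. Then $\sigma^\eps\leadsto\sigma$ for a subsequence and some admissible $\sigma$.
\end{lemma}

\begin{proof}
By \eqref{low} for $\hat\G^\eps$ and by \eqref{abs}, one has $\G^\eps(\chi_{\{y^\eps\le\delta\}}\sigma^\eps)\le C\delta$. On the other hand $\int_{\{y^\eps>\delta\}}\sigma^\eps\le M\delta^{-\gamma}$. Hence $\G^\eps\sigma^\eps$ is bounded in $L^1(\Omega)$, and $\sigma_j^\eps=\chi_{\{1/j<y^\eps\le j\}}\sigma^\eps$ satisfies
\begin{equation}\label{tail}
\|\G^\eps(\sigma^\eps-\sigma_j^\eps)\|_{L^1(\Omega)}\le C(j^{-1}+j^{-\gamma}).
\end{equation}
The measure $\sigma_j^\eps$ has mass at most $Mj^\gamma$ and potential at most $Cj$. So $\G^\eps\sigma_j^\eps$ belongs to $V^\eps$, with energy at most $CMj^{1+\gamma}$.

By Lemma~\ref{en} and a diagonal argument, $\sigma_j^\eps\leadsto\sigma_j$ for every $j$ along a subsequence. The measures $\sigma_j$ increase with $j$, and $\int w^*d\sigma_j\le C$. Their supremum $\sigma$ is admissible, and \eqref{tail} gives $\sigma^\eps\leadsto\sigma$.
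\end{proof}

\subsection{Comparison of the limits}

\begin{lemma}\label{loc}
For $i=1,2$, let $y_i^\eps=\G^\eps h_i^\eps+\G^\eps\sigma_i^\eps\ge0$ with $\sigma_i^\eps=f^\eps(y_i^\eps)^{-\gamma}$. Assume that $\sigma_i^\eps\leadsto\sigma_i$, and that $h_i^\eps$ is bounded in $L^\infty(\Omega)$ and tends to $h_i$ in $L^1(\Omega)$. Set $y_i=\G h_i+\G\sigma_i$. Then
\[
\sigma_1\le\sigma_2\qquad\text{on }\{y_1>y_2\}.
\]
\end{lemma}

\begin{proof}
\step{First} We reduce to finite energy. Let $F_j^\eps(x,s)=\min\{j,f^\eps(x)(s^+)^{-\gamma}\}$, understood as zero where $f^\eps=0$. Let $y^\eps_{i,j}\in V^\eps$ solve $y=\G^\eps(h_i^\eps+F_j^\eps(x,y))$. Lemma~\ref{pot} iii) gives
\[
0\le y_i^\eps-y^\eps_{i,j}\le\G^\eps(\sigma_i^\eps-j)^+ .
\]
We can therefore choose $j=j(\eps)$ in such a way that $z^\eps=y^\eps_{1,j}-y^\eps_{2,j}$ tends to $z=y_1-y_2$ in $L^1(\Omega)$.

Set $q^\eps=h_1^\eps-h_2^\eps$ and $q=h_1-h_2$. Since $F^\eps_j$ is nonincreasing, $a^\eps(z^\eps,z^\eps)\le\int q^\eps z^\eps$. So $z^\eps$ has bounded energy and tends to $z$ in $L^2(\Omega)$, and a.e.\ for a subsequence. By Lemma~\ref{en}, $z\in V$. By Lemma~\ref{pot} ii) and (P1), its quasi-continuous representative is $y_1-y_2$.

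\step{Second} We pass to the limit in Kato's inequality. Let $v\in V^\eps$ be bounded and nonnegative. Testing the equation of $z^\eps$ with $vT_\eta((z^\eps)^+)/\eta$ and letting $\eta\to0$ gives
\[
a^\eps((z^\eps)^+,v)\le\int_{\{z^\eps>0\}}q^\eps v .
\]
Now let $v\in\T$, $v\ge0$, and use this inequality with $kR_k^{\eps*}v$. We let $\eps\to0$ by Lemma~\ref{en} i) and Fatou's lemma, and then $k\to+\infty$ by \eqref{app}. We obtain
\begin{equation}\label{kato}
a(z^+,v)\le\int_\Omega\big(q^+-q^-\chi_{\{z>0\}}\big)v .
\end{equation}
On the other hand, \eqref{dual} and \eqref{app} give
\begin{equation}\label{eqz}
a(z,v)=\int_\Omega qv+\int_\Omega v\,d\sigma_1-\int_\Omega v\,d\sigma_2\qquad\forall v\in\T .
\end{equation}

\step{Third} Take $v=\phi\min\{w^*,z^+\}$ with $\phi\in\D(\Omega)$, $\phi\ge0$. This function vanishes where $z\le0$. Hence $a(z^+,v)=a(z,v)$, and the right-hand side of \eqref{kato} equals $\int qv$. By \eqref{eqz}, $\int v\,d\sigma_1\le\int v\,d\sigma_2$. Since $\phi$ is arbitrary and $\min\{w^*,z^+\}>0$ q.e.\ on $\{z>0\}$, the Lemma is proved.
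\end{proof}

\section{Proof of the Homogenization Theorem~\ref{hom}}\label{s7}

\step{First} In this step we construct a countable family of reference solutions.

Let $\underline u^\eps=\G^\eps\underline\sigma^\eps$ be the solution to \eqref{P} for $g=0$. By Lemma~\ref{cpt} we may assume that $\underline\sigma^\eps\leadsto\underline\sigma$, and that $\underline u^\eps\to\underline u=\G\underline\sigma$ a.e. Set
\[
c^\eps=\frac1{1+\underline u^\eps},\qquad c=\frac1{1+\underline u}.
\]
For $k\in\mathbb N$ and $s>0$, let $y^\eps_{k,s}$ be the solution for the pair $(A^\eps,\mu^\eps+kc^\eps dx)$ of
\begin{equation}\label{ref}
y^\eps_{k,s}=\hat\G^\eps\big(s(1+kc^\eps w^\eps)+\sigma^\eps_{k,s}\big),\qquad\sigma^\eps_{k,s}=f^\eps(y^\eps_{k,s})^{-\gamma}.
\end{equation}
By \eqref{abs}, $y^\eps_{k,s}=sw^\eps+p^\eps_{k,s}$, where $p^\eps_{k,s}=\hat\G^\eps\sigma^\eps_{k,s}\ge0$.

By \eqref{abs} again, $\underline u^\eps=\hat\G^\eps(\underline\sigma^\eps+kc^\eps\underline u^\eps)$. Since $\sigma^\eps_{k,s}\le\underline\sigma^\eps$ on $\{p^\eps_{k,s}>\underline u^\eps\}$, Lemma~\ref{pot} iii) gives $p^\eps_{k,s}\le\underline u^\eps$. The same argument, for the pair with parameter $k+1$, gives $p^\eps_{k+1,s}\le p^\eps_{k,s}$. Thus $\sigma^\eps_{k,s}$ is nondecreasing in $k$, and
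\[
y^\eps_{k,s}=\G^\eps h^\eps_{k,s}+\G^\eps\sigma^\eps_{k,s},\qquad h^\eps_{k,s}=s-kc^\eps p^\eps_{k,s},\qquad|h^\eps_{k,s}|\le s+k .
\]

By Lemma~\ref{cpt}, \eqref{res} and a diagonal argument, we can extract a subsequence along which, for every $k\in\mathbb N$ and every rational $s>0$,
\[
\sigma^\eps_{k,s}\leadsto\sigma_{k,s},\qquad y^\eps_{k,s}\to y_{k,s},\quad h^\eps_{k,s}\to h_{k,s}\quad\text{in $L^1(\Omega)$ and a.e.}
\]
This is the subsequence of the Theorem. We define $y_{k,s}$ q.e.\ as $\G h_{k,s}+\G\sigma_{k,s}$. The measures $\sigma_{k,s}$ are nondecreasing in $k$. By (P1), the functions $p_{k,s}=y_{k,s}-sw$ are q.e.\ nonnegative and nonincreasing in $k$.

\step{Second} In this step we prove that
\begin{equation}\label{freeze}
y_{k,s}\downarrow sw\quad\text{q.e.\ as }k\to+\infty .
\end{equation}
Fix $s$ and $\delta>0$, and let $\vartheta(t)=T_1((t-\delta)^+)$. Test the equation of $p_j=\hat\G^\eps\min\{\sigma^\eps_{k,s},j\}$ with $\vartheta(p_j)$. Where this function is not zero, $y^\eps_{k,s}>\delta$. So
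\[
\alpha\int_\Omega|D\vartheta(p_j)|^2+k\delta\int_\Omega c^\eps\vartheta(p_j)\le M\delta^{-\gamma}.
\]
Letting $j\to+\infty$ and then $\eps\to0$, we get the same inequality for $\vartheta(p_{k,s})$, with $c$ in place of $c^\eps$. Since $c>0$ a.e., the nonincreasing sequence $\vartheta(p_{k,s})$ tends to zero weakly in $H^1_0(\Omega)$. By (P1) and (P2) it tends to zero q.e. As $\delta$ is arbitrary, \eqref{freeze} follows.

\step{Third} In this step we define $\nu$ and $K$.

Let $\nu$ be a finite measure which is a combination, with positive coefficients, of all the measures $w^*\sigma_{k,s}$. It is diffuse and carried by $E$, and $\sigma_{k,s}=\Theta_k(x,s)\nu$ for some Borel functions $\Theta_k(\cdot,s)$. We say that a function of the rational number $s>0$ is in $\K$ if it is the restriction of an element of $\K$. By Lemma~\ref{K} ii), this property is preserved by finite pointwise limits.

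Fix $k$, and apply Proposition~\ref{key} to \eqref{ref} with the test function $R_j^{\eps*}\psi$, where $\psi\in L^\infty_+(\Omega)$. By \eqref{tst}, the function
\[
s\mapsto\int_\Omega v\,d\sigma_{k,s}
\]
is in $\K$ for $v=R_j^*\psi$. By \eqref{app} the same holds for $v=\phi w^*$ with $\phi\in\D(\Omega)$, $\phi\ge0$. By monotone convergence it holds for $v=\chi_Bw^*$, where $B\subset\Omega$ is an open ball. Dividing by $\nu(B)$ and using Besicovitch's differentiation theorem, we find that $\Theta_k(x,\cdot)\in\K$ for $\nu$-a.e.\ $x$.

Let $\Theta=\lim_k\Theta_k$, which is a nondecreasing limit. Since $y_{k,s}\ge sw$, Lemma~\ref{loc} gives $\sigma_{k,s}\le\underline\sigma$ on $\{sw>\underline u\}$ for every $k$. So $\Theta(x,s)$ is finite $\nu$-a.e.\ on this set. These sets cover $E$ up to zero capacity, because $\underline u$ is finite q.e. By Lemma~\ref{K} ii), $\Theta(x,\cdot)\in\K$ for $\nu$-a.e.\ $x$.

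We restrict $\nu$ to the set where $\Theta(x,\cdot)\ne0$, which does not change the measures $\sigma_{k,s}$, and we define
\[
K(x,s)=\Theta\big(x,s/w(x)\big).
\]
Then $(K,\nu)$ is a source, and $K(x,\cdot)\in\K\setminus\{0\}$ for $\nu$-a.e.\ $x$.

\step{Fourth (and last)} We identify the limit. Let $g\in L^\infty_+(\Omega)$. By Lemma~\ref{cpt}, every subsequence has a further subsequence along which $f^\eps(u^\eps)^{-\gamma}\leadsto\sigma$. Then $u^\eps\to u=\G g+\G\sigma$ in $L^1(\Omega)$.

Let $s>0$ be rational. The set $\{u<sw\}$ is contained in $\{u<y_{k,s}\}$ for every $k$. By \eqref{freeze}, the set $\{u>sw\}$ is the increasing union of the sets $\{u>y_{k,s}\}$, up to zero capacity. Lemma~\ref{loc} therefore gives
\begin{equation}\label{squeeze}
\sigma\ge\Theta(x,s)\,\nu\ \text{ on }\{u<sw\},\qquad\sigma\le\Theta(x,s)\,\nu\ \text{ on }\{u>sw\}.
\end{equation}
By \eqref{low}, $\sigma$ does not charge $\{u=0\}$. Since $\Theta>0$, the first inequality shows that $\nu$ does not charge this set either. On $E\cap\{0<u<+\infty\}$, the second inequality shows that $\sigma\ll\nu$. Then \eqref{squeeze} and the continuity of $\Theta(x,\cdot)$ give
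\[
\sigma=\Theta(x,u/w)\,\nu=K(x,u)\,\nu .
\]
So $u$ solves \eqref{P0}. This solution is unique by Proposition~\ref{ex}, and \eqref{c1} holds without further extraction.

Finally, test the truncated problems of Proposition~\ref{ex} with $T_k((u_j-\delta)^+)$. This bounds the energy of $T_k((u^\eps-\delta)^+)$ by $k(M\delta^{-\gamma}+\|g\|_{L^1})$, and \eqref{c2} follows. \qed

\section{Proof of the Closure Theorem~\ref{clo}}\label{s8}

Here $E=\Omega$, and $w=w^*$ is continuous and positive in $\Omega$. The kernel of $\G$ is $\Phi(x-y)-H(x,y)$, where $H$ is nonnegative and locally bounded in $\Omega\times\Omega$. Potentials are identified with their superharmonic representatives. Assertion i) of Lemma~\ref{pot}, and therefore assertion iii), also holds for Newtonian potentials of integrable densities with compact support. This is the classical domination principle \cite[Chapter I]{La}.

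\step{First} In this step we study the cell problem \eqref{cell}.

The map $\sigma\mapsto f(s+\Phi*\sigma)^{-\gamma}$ sends the convex set $\{0\le\sigma\le s^{-\gamma}f\}$, which is weakly compact in $L^1$, into itself. It is continuous from the weak to the strong topology. Schauder's theorem thus gives a solution $U_s$, which is unique by Lemma~\ref{pot} iii).

Let $y=s+\Phi*\sigma$, where $\sigma\ge0$ is integrable with compact support. As in \eqref{contr}, $|y-U_s|\le\Phi*|\sigma-fy^{-\gamma}|$. Dividing by $\Phi(x)$ and letting $|x|\to+\infty$ gives
\begin{equation}\label{star}
\Big|\int\sigma-K_f(s)\Big|\le\int|\sigma-fy^{-\gamma}| .
\end{equation}
In particular $|K_f(s)-K_{f'}(s)|\le s^{-\gamma}\|f-f'\|_{L^1}$. If now $\sigma=f(b+\Phi*\sigma)^{-\gamma}$ for a function $b$ which is positive where $f>0$, then \eqref{star} and the convexity of $t^{-\gamma}$ give
\begin{equation}\label{bf}
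\Big|\int\sigma-K_f(s)\Big|\le\int f\,|b^{-\gamma}-s^{-\gamma}| .
\end{equation}

We draw two consequences. First, apply Proposition~\ref{key} in the ball $B_R(0)$, with the constant datum $2Ns/R^2$ and with $v=1$ on the support of $f$. The corresponding $\sigma$ satisfies $\sigma=f(b_R+\Phi*\sigma)^{-\gamma}$, where
\[
b_R(x)=s(1-|x|^2/R^2)-\int H(x,y)\sigma(y)\,dy\to s\quad\text{as }R\to+\infty,
\]
uniformly on the support of $f$. By \eqref{bf}, $K_f\in\K$, and hence $\C\subset\K$.

Second, let $f=\sum_if_i$ with disjoint supports, and assume that $\Phi*(f-f_i)\le\eta$ on the support of $f_i$ for every $i$. Applying \eqref{bf} to each $f_i$, with $s\le b\le s+s^{-\gamma}\eta$, gives
\begin{equation}\label{add}
\Big|K_f(s)-\sum_iK_{f_i}(s)\Big|\le\gamma s^{-2\gamma-1}\eta\,\|f\|_{L^1}.
\end{equation}
Finally, scaling gives
\begin{equation}\label{scal}
K_{r^{-2}f((\cdot-x_0)/r)}=r^{N-2}K_f,\qquad K_{\lambda^{1+\gamma}f}(s)=\lambda K_f(s/\lambda).
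\end{equation}
Placing two weights far apart, we see from \eqref{add} and \eqref{scal} that $\C$ is a convex cone which is invariant under dilations of $s$.

\step{Second} In this step we prove i).

Let $\lambda>0$ be rational. Let $u^\eps$ and $u=u_\lambda$ be the solutions for $g=\lambda$, and set $\sigma^\eps=f^\eps(u^\eps)^{-\gamma}$ and $\sigma=K(x,u)\nu$. Then $\sigma^\eps\to\sigma$ in $\D'(\Omega)$, and $\sigma^\eps\le(\lambda w)^{-\gamma}f^\eps$. So $\sigma\le(\lambda w)^{-\gamma}m$. Since $K>0$, we get $\nu\ll m$ and $\sigma=\hat K(x,u)m$.

Let $x_0$ be a point which is not an atom of $m$ and at which every $u_\lambda$ is finite. This excludes a set of zero capacity. Let $B=B_r(x_0)$ with $m(\partial B)=0$, and write in $B$
\[
u^\eps=b^\eps+\Phi*(\sigma^\eps\chi_B).
\]
One has $b^\eps\ge\lambda w-(\sup_{B\times B}H)\int_B\sigma^\eps\ge\lambda w(x_0)/2$ when $r$, and then $\eps$, are small. Moreover $-\Delta b^\eps=\lambda$ in $B$, and $b^\eps$ converges in $L^1(B)$. So $b^\eps$ converges locally uniformly in $B$ to a function $b$ such that $u=b+\Phi*(\sigma\chi_B)$. By \eqref{bf},
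\begin{equation}\label{blow}
\limsup_{\eps}\big|\sigma(B)-K_{f^\eps\chi_B}(u(x_0))\big|\le C\int_B\min\{1,|b-u(x_0)|\}\,dm,
\end{equation}
where $C$ does not depend on $r$.

Set $Q_j(x)=\int_{\Omega\cap B_{1/j}(x)}\Phi(x-y)\,d\sigma(y)$. When $2r<1/j$, the integrand in \eqref{blow} is at most $\min\{1,|u-u(x_0)|\}+\min\{1,Q_j\}$. For $m$-a.e.\ $x_0$, the average of this sum over $B$ with respect to $m$ tends to $\min\{1,Q_j(x_0)\}$ as $r\to0$, and $\sigma(B)/m(B)$ tends to $\hat K(x_0,u(x_0))$. Since $u(x_0)$ is finite, $Q_j(x_0)\to0$ as $j\to+\infty$. This proves \eqref{form} for $s=u_\lambda(x_0)$ and every rational $\lambda>0$.

By \eqref{contr}, the map $\lambda\mapsto u_\lambda(x_0)\ge\lambda w(x_0)$ is Lipschitz continuous, and it is unbounded. Its values therefore have an accumulation point in $]0,+\infty[$. The functions $K_{f^\eps\chi_B}/m(B)$ belong to $\C$ and are at most $s^{-\gamma}\int_Bf^\eps/m(B)$, where the ratio tends to $1$ as $\eps\to0$.

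Take any $r_i\to0$ and any sufficiently small $\eps_i$. By Lemma~\ref{K} ii), a subsequence of these functions converges to an element of $\C$. This element coincides with $\hat K(x_0,\cdot)$ at the points $u_\lambda(x_0)$, and hence everywhere by analyticity. This proves i).

\step{Third} In this step we prove ii).

Since $s^\gamma\hat K(x,s)$ is analytic, nondecreasing and at most $1$, it is identically $1$ if and only if $\hat K(x,1)=1$. For $f=f^\eps\chi_B$, set
\[
J=\|f\|_{L^1}-K_f(1)=\int f(1-U_1^{-\gamma}),\qquad I=\int f\min\{1,\Phi*f\}.
\]
Since $U_1-1\le\Phi*f$, one has $J\le\max\{1,\gamma\}\,I$.

Conversely, let $0<\eta\le1$ and $f'=f\chi_{\{U_1\le1+\eta\}}$. Then $\Phi*f'\le2^\gamma(U_1-1)\le2^\gamma\eta$ where $f'>0$, and hence $\Phi*f'\le2^\gamma\eta$ everywhere. Therefore
\[
I\le\|f-f'\|_{L^1}+\int f\,(\Phi*f')\le\frac J{1-(1+\eta)^{-\gamma}}+2^\gamma\eta\,\|f\|_{L^1}.
\]
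These two inequalities and \eqref{form} prove ii).

\step{Fourth} In this step we prove iii) for simple sources. We assume that $\nu$ is carried by a finite union $F$ of disjoint compact sets $F_i\subset\Omega$, that $K(x,\cdot)=K_{f_i}$ on $F_i$ with $f_i\ne0$, and that
\begin{equation}\label{Kato}
\omega(r)=\sup_{x\in F}\int_{B_r(x)}\Phi(x-y)\,d\nu(y)\to0\quad\text{as }r\to0 .
\end{equation}
The bound $K\le s^{-\gamma}$ is not needed here.

Partition $\R^N$ into cubes $Q$ of side $\eps$ and centre $x_Q$. For small $\eps$, each cube meets at most one $F_i$. If $\nu(Q\cap F_i)>0$, set
\[
r_Q=\nu(Q)^{1/(N-2)},\qquad f_Q=r_Q^{-2}f_i\big((\cdot-x_Q)/r_Q\big),
\]
and let $f^\eps=\sum_Qf_Q$. By \eqref{Kato}, $\nu(Q)\le C\eps^{N-2}\omega(2\sqrt N\eps)$, so that $r_Q=o(\eps)$ uniformly. Thus $f_Q$ is supported in the concentric cube of side $\eps/2$. Moreover $\|f_Q\|_{L^1}=\nu(Q)\|f_i\|_{L^1}$ and $K_{f_Q}=\nu(Q)K_{f_i}$. In particular $f^\eps\rightharpoonup m=\sum_i\|f_i\|_{L^1}\chi_{F_i}\nu$.

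Let $B$ be a ball of radius $r$ with $m(\partial B)=0$. The mass of $f^\eps$ in the cubes which meet $\partial B$ tends to zero. If $Q\ne Q'$, the distance between a point of $Q$ and a point of $Q'$ is at most $C(N)$ times the distance between the supports of $f_Q$ and $f_{Q'}$. So for $Q\subset B$, the other cubes contained in $B$ create on the support of $f_Q$ a potential which is at most $C\omega(2r)$. By \eqref{add},
\[
\limsup_\eps\Big|K_{f^\eps\chi_B}(s)-\int_BK(x,s)\,d\nu\Big|\le C(s)\,\omega(2r)\,m(B).
\]
Since $m$ is diffuse, \eqref{form} shows that every source obtained from a subsequence by Theorem~\ref{hom} has the product $K\nu$. Hence the whole sequence converges to the required solution, and $\|f^\eps\|_{L^1}\le\max_i\|f_i\|_{L^1}\,\nu(\Omega)$.

\step{Fifth} In this step we prove that every $K\in\C$ with $K\le s^{-\gamma}$ is a locally uniform limit of functions $K_f$ with $\|f\|_{L^1}\le2^\gamma+1$.

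Let $f$ be any weight and let $s\le t$. Lemma~\ref{pot} iii) gives $U_s\le U_t$, and then \eqref{cell} gives $U_t-t\le U_s$. Thus $U_s\ge U_t/2$ on $\{U_t>2t\}$. For $f'=f\chi_{\{U_t\le2t\}}$ we obtain, using \eqref{star},
\[
\|f'\|_{L^1}\le(2t)^\gamma K_f(t),\qquad|K_f(s)-K_{f'}(s)|\le\int_{\{U_t>2t\}}fU_s^{-\gamma}\le2^\gamma K_f(t).
\]
It suffices to let first $K_f$ tend to $K$, and then $t$ tend to $+\infty$.

\step{Sixth (and last)} We prove iii) in general. We may assume that $K(x,\cdot)\ne0$ for $\nu$-a.e.\ $x$. Let $u_g$ be the solution for the datum $g$, which exists by Proposition~\ref{ex}. By \eqref{low} and Lemma~\ref{pot} ii), the solution $u_0$ for $g=0$ satisfies $0<u_0<+\infty$ $\nu$-a.e. Since $\nu$ is diffuse, $\Phi*\nu$ is finite $\nu$-a.e., and the integral in \eqref{Kato} tends to zero for $\nu$-a.e.\ $x$.

Fix $j\ge1$. By the fifth step, Egorov's theorem and the inner regularity of $\nu$, we can choose finitely many disjoint compact sets $F_i$, nonzero weights $f_i$ with $\|f_i\|_{L^1}\le2^\gamma+1$, and numbers $0<s_0<s_1$, such that, with $F=\bigcup F_i$:
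\begin{itemize}
\item condition \eqref{Kato} holds, and $s_0\le u_0\le s_1$ on $F$;
\item $\int_{\Omega\setminus F}wK(x,u_0)\,d\nu\le1/j$;
\item $|K(x,s)-K_{f_i}(s)|\le1/j$ for $x\in F_i$ and $s_0\le s\le s_1+j\|w\|_\infty$.
\end{itemize}
Let $u_g^{(j)}$ be the solution for the simple source $\sum_iK_{f_i}\chi_{F_i}\nu$. If $0\le g\le j$, then $u_0\le u_g\le u_0+j\|w\|_\infty$, and \eqref{contr} gives
\[
\|u_g-u_g^{(j)}\|_{L^1(\Omega)}\le\big(1+\|w\|_\infty\nu(\Omega)\big)/j .
\]
By the fourth step, each simple source is attained by weights of mass at most $(2^\gamma+1)\nu(\Omega)$. A diagonal argument then gives one sequence of weights for which convergence holds for all $g$ in a countable subset of $L^\infty_+(\Omega)$ which is dense for the $L^1$ norm. By \eqref{contr}, all the solutions depend on $g$ in a uniformly Lipschitz way in $L^1(\Omega)$. So convergence holds for every $g\in L^\infty_+(\Omega)$. \qed

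\section{Examples}\label{s9}

In this Section $N\ge3$. By Theorem~\ref{clo} iii), if $K\in\C$ and $K\le Cs^{-\gamma}$, then $-\Delta u=K(u)+g$ is a limit of problems \eqref{P}.

\begin{example}[The singularity can disappear]\label{ex1}
Let $K_*(s)$ be the positive solution of
\[
K_*=(s+K_*)^{-\gamma}.
\]
Let $f_\eta$ be the uniform density of mass $1$ on a shell of thickness $\eta$ around the sphere $\{\Phi=1\}$. Then $\Phi*f_\eta\to1$ uniformly on the shell as $\eta\to0$. Inequality \eqref{star} with $\sigma=K_*(s)f_\eta$ gives $K_{f_\eta}\to K_*$. So $K_*\in\C$, and $K_*\le\min\{1,s^{-\gamma}\}$.

For $\gamma=1$ this is the function \eqref{semi}. In that case the substitution $\mathfrak m=i/U_s$, $z=is$ turns \eqref{cell} into the equation $-1/\mathfrak m=z+\Phi*(f\mathfrak m)$, which is of the type studied in \cite{AEK}.
\end{example}

\begin{remark}[The sector $S$ is optimal]
The function $h(s^{1+\gamma})=K_*(s)/s$ solves $h=z^{-1}(1+h)^{-\gamma}$, and is therefore holomorphic near $z=\infty$. So its measure $\rho$ has compact support. The maximum $t_*$ of this support is positive, because $K_*$ is bounded.

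If $K_*$ extended to a larger sector, $h$ would extend from the upper half-plane across $z=-t_*$. This extension would be real on the left of $-t_*$, and hence on a real neighbourhood of $-t_*$. By Stieltjes' inversion formula, $\rho$ would vanish near $t_*$, a contradiction.
\end{remark}

\begin{example}[Every weaker power singularity occurs]
Let $0<\gamma'<\gamma$. Since $\C$ is a closed convex cone which is invariant under dilations, it contains
\[
K(s)=\int_0^1K_*(s/\lambda)\,\lambda^{-\gamma'-1}d\lambda=s^{-\gamma'}\int_s^{+\infty}K_*(t)\,t^{\gamma'-1}dt .
\]
One has $K\le s^{-\gamma}/(\gamma-\gamma')$, and $K(s)\sim Cs^{-\gamma'}$ with $C>0$ as $s\to0$. A strong singularity can thus become any mild power singularity. In contrast, Theorem~\ref{hom} and Lemma~\ref{K} i) show that no choice of holes, matrices and weights satisfying \eqref{hyp} produces a singularity stronger than $s^{-\gamma}$.
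\end{example}

\begin{remark}[The inclusion $\C\subset\K$ is strict]
Let $s=(s_1+s_2)/2$. The mean $\bar U$ of $U_{s_1}$ and $U_{s_2}$ equals $s+\Phi*\bar\sigma$ with $\bar\sigma\ge f\bar U^{-\gamma}$. Lemma~\ref{pot} iii) gives $U_s\le\bar U$, and the behaviour at infinity gives $K_f(s)\le\int\bar\sigma=(K_f(s_1)+K_f(s_2))/2$. So the elements of $\C$ are convex. The function $(1+s^{1+\gamma})^{-\gamma/(1+\gamma)}$ belongs to $\K$ and is not convex.
\end{remark}

\end{document}
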